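\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Ray}{\operatorname{Ray}}
\newcommand{\INT}{\operatorname{INT}}
\newcommand{\VAL}{\operatorname{VAL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Integrals and valuations on ordered vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coquand and Spitters identified the locale of integrals on a Riesz space with a strong unit with the locale of valuations on its spectrum. We remove the unit and determine what remains true without the lattice. For every directed ordered vector space, integration is a pullback-stable surjection from the valuations on a locale of extreme rays onto the integrals. It is a monomorphism exactly when the space has approximate interpolation. It is a homeomorphism exactly when the space has approximate joins, as every Riesz space does. The proofs are constructive. Classically, they give a Choquet theorem for all weakly complete proper cones.
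\end{abstract}

\section{Introduction}

In this paper we find the exact scope of the pointfree Riesz representation theorem. In the form proved by Coquand and Spitters~\cite{CS}, the theorem concerns a Riesz space $R$ with a strong unit. An \emph{integral} on $R$ is a positive linear map to the Dedekind reals, and a \emph{valuation} assigns lower reals to the opens of the spectrum $\Max(R)$. The normalised integrals and the normalised valuations each form a locale, and the theorem gives a homeomorphism between the two. The unit makes the spectrum compact and turns the elements of $R$ into functions on it. The lattice operations are used to build the valuation from the integral. Neither is needed to say what an integral is, and we shall do without both.

Without a unit, the classical spectrum is too small: $L^1[0,1]$ has many integrals and no non-zero Riesz morphism to the reals. As a locale, however, the spectrum is large enough. All that is lost is a scale. A point is now a functional up to a positive factor, so only the quotients $f/e$ are functions, each on the open $D(e)$ where $e$ is positive. We therefore take one valuation $\mu_e$ for every $e\ge0$ and ask that $\mu_f$ have density $f/e$ with respect to $\mu_e$. We call such a family a \emph{homogeneous valuation}. The integral of $e$ is the total mass of $\mu_e$. When there is a strong unit $1$, the family amounts to the single valuation $\mu_1$.

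Without lattice operations, the relation $D(a)\wedge D(b)=D(a\wedge b)$ in the spectrum has to be replaced by
\[ D(a)\wedge D(b)=\bigvee_{c\le a,b}D(c). \]
This is still geometric, and it defines a locale $\Max(E)$ for every directed ordered vector space $E$. Classically its points are the extreme rays of the cone of integrals. Write $\VAL(E)$ for the locale of homogeneous valuations on $\Max(E)$ and $\INT(E)$ for the locale of integrals on $E$. We prove that the integration map
\[ \beta:\VAL(E)\longrightarrow\INT(E) \]
is \emph{always} a surjection, and remains one after any pullback. We also give necessary and sufficient conditions, in terms of the order of $E$ alone, for $\beta$ to be a monomorphism and for $\beta$ to be a homeomorphism. In particular, $\beta$ is a homeomorphism for \emph{every} Riesz space. No unit, truncation or Archimedean property is required of the space, and no continuity property of the integrals.

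Directedness cannot be dropped. Classically, if $E$ is not directed, then its cone of integrals contains a line and so has no extreme rays.

Except in Corollary~\ref{cor:choice} and Section~\ref{sec:points}, we use neither excluded middle nor any form of choice. The results hold in every topos with a natural numbers object.\footnote{Unlike~\cite{CS}, we allow power sets.}

\subsection{Formal Choquet theory}

Choquet theory represents the points of a convex set or cone by measures on its extreme boundary~\cite{Alfsen,Choquet}. Outside the compact metrisable case, the \emph{set} of extreme points is a poor carrier for such measures. In a compact convex set it need not be a Borel set, and the representing measures live on it only in a weak sense~\cite{BdL}. A weakly complete proper cone may have no extreme rays at all, as the cone of integrals on $L^1[0,1]$ shows.

Both difficulties disappear when the boundary is taken to be a locale. With the axiom of choice, every point of every weakly complete proper cone is the barycentre of a homogeneous valuation on the locale of extreme rays. The existence of an actual valuation for each integral turns out to be equivalent to the axiom of choice. So a surjection of locales is the appropriate constructive statement.

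\subsection{Overview}

Section~\ref{sec:prelim} introduces the spectrum. The main result, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. The proof has three steps. An averaging argument identifies the homogeneous valuations with certain integrals on the free Riesz space over $E$. A generic maximal set of inequalities produces such an integral above any integral on $E$. Finally, a generic neighbourhood of $0$ translates properties of all integrals into properties of the order.

\subsection{Notation}

Vector spaces are over $\Q$, and $q,r,s,\delta,\varepsilon,\eta,\lambda$ are rationals. The letters $x,y,z$ stand for opens, and $0$ and $1$ for the least and the greatest open. Finite means finitely enumerable, and directed sets are inhabited. The letters $A,B,C$ always denote inhabited finite subsets of $E$. We write $A\le B$ if $a\le b$ for all $a\in A$ and $b\in B$.

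\section{Preliminaries}\label{sec:prelim}

\subsection{Real numbers}

Lower, upper and Dedekind reals are as in~\cite[\S2.1]{CS}. Suppose that a lower or upper real lies, for every $\varepsilon>0$, between two rationals at distance $\varepsilon$. Then it is one cut of a unique Dedekind real, and we say that it \emph{is Dedekind}. Two Dedekind reals are equal as soon as both cuts of one are contained in the corresponding cuts of the other.

\begin{lemma}\label{lem:sum}
If the sum of two non-negative lower reals $\xi$ and $\zeta$ is Dedekind, then so is $\xi$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, there are $r<\xi$ and $s<\zeta$ with $\xi+\zeta<r+s+\varepsilon$. Then $r<\xi\le r+\varepsilon$.
\end{proof}

\subsection{Theories and their points}

We present locales by propositional geometric theories; see~\cite{Elephant,VickersSpaces}. A map from a locale $Z$ to the locale of a theory is a model of that theory in the topos of sheaves on $Z$. We call it a point \emph{over $Z$}. Unless we say otherwise, points, and in particular integrals and valuations, may lie over any $Z$. All our presentations are preserved by inverse image functors, and our arguments are valid in any topos. So we may reason about a point over $Z$ as if $Z$ were the one-point locale. In this sense an inequality between opens can be checked on points. A map is a monomorphism if and only if it is injective on points, and a homeomorphism if and only if it is bijective on points.

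A map of locales is a \emph{surjection} if its frame map is injective. It is a \emph{stable} surjection if all its pullbacks are surjections. A proposition $P$ defines an open $\bigvee\{1\mid P\}$ in any locale $Y$, which we again denote by $P$. We call $Y$ \emph{conservative} if this open is $1$ only when $P$ is true. An implication between geometric formulas, with parameters in the base topos, is true as soon as it holds over a conservative locale. A conservative locale in the topos of sheaves on $Z$ gives a surjection $Y\to Z$. Hence a map is a stable surjection if each point of its codomain has a preimage over some conservative locale.

We also use the coverage theorem~\cite[II.2.11]{Stone}. If a frame is presented by a preordered set of basic opens and by covers which are stable under restriction, then its elements are the lower sets that are closed under the covers.

\subsection{Valuations on a presented locale}

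A \emph{valuation} on a distributive lattice with $0$ is a monotone map $\mu$ to the non-negative lower reals with $\mu(0)=0$ and $\mu(x)+\mu(y)=\mu(x\vee y)+\mu(x\wedge y)$. A valuation on a frame is \emph{continuous} if it preserves directed joins. It is \emph{carried by} $z$ if $\mu(x)=\mu(x\wedge z)$ for all $x$. Continuous valuations are closed under sums, positive multiples and directed suprema.

Let $\Lambda$ be a distributive lattice with $0$, and let a set of \emph{covers} $u\lhd U$ be given, with $u\in\Lambda$ and $U\subseteq\Lambda$ directed. These data present a locale $X$. Its frame is generated by $\Lambda$, preserving $0,\wedge,\vee$, subject to $\bigvee\Lambda=1$ and to $u\le\bigvee U$ for each cover. The next lemma is a variant of~\cite[Prop.~4.1]{VickersIntegrals}.

\begin{lemma}\label{lem:extend}
By restriction, the continuous valuations on $X$ correspond bijectively to the valuations $\mu$ on $\Lambda$ such that
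\begin{equation}\label{eq:cover}
 \mu((u\wedge x)\vee y)\le\sup_{v\in U}\mu((v\wedge x)\vee y)
\end{equation}
for all covers $u\lhd U$ and all $x,y\in\Lambda$.
\end{lemma}

\begin{proof}
A continuous valuation satisfies~\eqref{eq:cover}, and it is determined by its restriction because every open is a directed join of elements of $\Lambda$.

Conversely, let $\mu$ satisfy~\eqref{eq:cover}. Then $\mu(K):=\sup_{z\in K}\mu(z)$ is a continuous valuation on the frame of ideals $K$ of $\Lambda$. The opens of $X$ are the \emph{saturated} ideals: those which contain $u\wedge x$ whenever they contain $v\wedge x$ for all $v\in U$. Their meets are intersections, and their joins are saturations of joins of ideals. So it suffices to show that saturation does not change $\mu(K)$. Put
\[ K':=\{x\mid \mu(x\vee y)\le\sup_{z\in K}\mu(z\vee y)\text{ for all }y\in\Lambda\}. \]
This is a lower set containing $K$. It is closed under joins, by using the defining inequality twice, and it is saturated by~\eqref{eq:cover}. Taking $y=0$ gives $\mu(K')\le\mu(K)$.
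\end{proof}

\subsection{Spectrum of an ordered vector space}

From now on $E$ is an ordered vector space which is \emph{directed}, that is, $E=E^+-E^+$.

\begin{definition}
The \emph{spectrum} $\Max(E)$ is the locale generated by symbols $D(a)$, for $a\in E$, subject to the following relations:
\begin{description}
\item[S1] $\bigvee_a D(a)=1$;
\item[S2] $D(a)\wedge D(-a)=0$;
\item[S3] $D(a+b)\le D(a)\vee D(b)$;
\item[S4] $D(a)=0$ if $a\le0$;
\item[S5] $D(a)\le\bigvee_{s>0}D(a-se)$ if $e\ge0$;
\item[S6] $D(a)\wedge D(b)\le\bigvee_{c\le a,b}D(c)$.
\end{description}
The locale defined by S1--S5 alone is $\Ray(E)$.
\end{definition}

By S3 and S4, $D$ is monotone. From $D(a)\le D(a+b)\vee D(-b)$ and S2 we get
\begin{equation}\label{eq:add}
 D(a)\wedge D(b)\le D(a+b).
\end{equation}
Together with S3 this gives $D(ra)=D(a)$ for $r>0$. The opens $D(e)$ with $e\ge0$ cover $\Ray(E)$.

A positive linear map $\sigma:E\to\R$ is \emph{pure} if $\min\sigma(A)=\sup\{\sigma(c)\mid c\le A\}$ for all $A$.

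\begin{lemma}\label{lem:points}
Let $e\ge0$. The points of $\Ray(E)$ in $D(e)$ correspond to the positive linear maps $\sigma:E\to\R$ with $\sigma(e)=1$, where $D(a)$ means $\sigma(a)>0$. Such a point lies in $\Max(E)$ if and only if $\sigma$ is pure.
\end{lemma}

\begin{proof}
Any such $\sigma$ satisfies S1--S5. Given a point in $D(e)$, put
\[ \sigma(a):=(\{r\mid D(a-re)\},\ \{s\mid D(se-a)\}). \]
Choose $b\ge0,a,-a$. By S5 we have $D(e-sb)$ for some $s>0$, so both cuts are inhabited. They are open by S5 and disjoint by S2. They are located because $D((s-r)e)\le D(a-re)\vee D(se-a)$. Applying~\eqref{eq:add} to both cuts shows that $\sigma$ is additive, hence linear. It is positive by S4, and $\sigma(e)=1$. The two constructions are inverse to each other.

Purity implies S6. Conversely, assume S6 and let $r<\min\sigma(A)$. Repeated use of S6 gives $c\le A-re$ with $\sigma(c)>0$. Then $c+re\le A$ and $\sigma(c+re)>r$.
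\end{proof}

On a Riesz space the pure functionals are the Riesz morphisms. If there is a strong unit $1$, then $D(1)=1$. So for a Riesz space with a strong unit we obtain the spectrum used in~\cite{CS}.

\subsection{The free Riesz space}

We need the following case of the Lorenzen--Clifford--Dieudonn\'e theorem; see~\cite{CLN} for a constructive account.

\begin{lemma}\label{lem:free}
There is a Riesz space $L$ which contains $E$ as a subspace with the induced order, and in which every element has the form $\bigvee A-\bigvee B$. Every positive linear map from $E$ to a Riesz space extends uniquely to a Riesz morphism on $L$.
\end{lemma}

\begin{proof}
We recall the construction, to show that it is geometric. Write $A\sqsubseteq B$ if each element of $A$ is below some element of $B$, and add finite sets elementwise. Preorder the pairs $(A,B)$ by
\[ (A,B)\le(A',B')\quad\text{if}\quad A+B'+C\sqsubseteq A'+B+C\ \text{ for some }C. \]
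The quotient $L$ is an ordered group in which $(A,C)$ and $(B,C)$ have the join $(A\cup B,C)$. Any two elements can be given a common second component, so $L$ is a lattice. It is divisible, since multiplication by a positive integer preserves joins in an Abelian lattice-ordered group. Send $a$ to $(\{a\},\{0\})$. A positive linear map $\varphi$ extends by $(A,B)\mapsto\bigvee\varphi(A)-\bigvee\varphi(B)$. Finally, let $a+C\sqsubseteq b+C$ with $C=\{c_1,\dots,c_m\}$. Each $i$ has a $j(i)$ with $a+c_i\le b+c_{j(i)}$. Summing along a cycle of $j$ gives $na\le nb$ for some $n\ge1$, so $a\le b$.
\end{proof}

Every element of $L$ lies between two elements of $E$. Unless we say otherwise, lattice operations are taken in $L$.

The positive linear maps $E\to\R$ correspond to the Riesz morphisms $L\to\R$. By Lemma~\ref{lem:points}, therefore, restriction is a homeomorphism $\Max(L)\cong\Ray(E)$. So each $f\in L$ defines an open $D(f)$ of $\Ray(E)$, and hence of $\Max(E)$.

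\begin{lemma}\label{lem:present}
The locale $\Max(E)$ is presented, through $u\mapsto D(u)$, by the lattice $L^+$ and the covers
\begin{description}
\item[C1] $2u\lhd\{u\}$;
\item[C2] $u\lhd\{(u-se)^+\mid s>0\}$, for $e\in L^+$;
\item[C3] $(\bigwedge A)^+\lhd\{(\bigvee C)^+\mid C\le A\}$.
\end{description}
\end{lemma}

\begin{proof}
Checking on points, we see that in $\Max(L)$ the map $D$ preserves $0,\wedge,\vee$, respects C1 and C2, and satisfies $D(f)=D(f^+)$. Conversely, in the locale presented by C1 and C2, put $D(f):=D(f^+)$. Then S1, S4 and S6 for $L$ are immediate. The relations S2, S3 and S5 follow from
\[ f^+\wedge f^-=0,\qquad (f+g)^+\le2(f^+\vee g^+),\qquad (f^+-se)^+=(f-se)^+. \]
Thus C1 and C2 present $\Ray(E)$. The cover C3 says that $\bigwedge_{a\in A}D(a)\le\bigvee_{c\le A}D(c)$, which is S6 for $E$, iterated.
\end{proof}

\section{Statement of the representation theorem}\label{sec:statement}

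\subsection{The space of integrals}

An \emph{integral} on $E$ is a positive linear map $I$ from $E$ to the Dedekind reals. We do not normalise it. Integrals are the models of a geometric theory with generators $[q<I(a)]$ and $[I(a)<q]$, and $\INT(E)$ is the locale of this theory.

\subsection{The space of valuations}

\begin{definition}
A \emph{homogeneous valuation} is a family $(\mu_e)_{e\in E^+}$ of continuous valuations on $\Max(E)$ such that
\begin{description}
\item[V1] $\mu_e$ is carried by $D(e)$;
\item[V2] $r\mu_e(x)\le\mu_f(x)$ if $r>0$ and $x\le D(f-re)$;
\item[V3] $\mu_e(1)$ is Dedekind.
\end{description}
\end{definition}

Exchanging $e$ and $f$ in V2 shows that $\mu_f(x)\le r\mu_e(x)$ if $r>0$ and $x\le D(re-f)$. We refer to both inequalities as V2.

Apply Lemma~\ref{lem:extend} to the free distributive lattice on the symbols $D(a)$, writing each join in S1--S6 as a directed join of finite joins. It shows that homogeneous valuations are the models of a geometric theory, with generators $[q<\mu_e(x)]$ for $x$ in this lattice and $[\mu_e(1)<q]$. We write $\VAL(E)$ for its locale.

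\subsection{Approximate interpolation and approximate joins}

Call an upper set $W\subseteq E$ \emph{closed} if, for all $a\in E$ and $e\ge0$,
\[ (a+se\in W\text{ for all }s>0)\quad\text{implies}\quad a\in W. \]
For an upper set $W$, let $\overline W$ be the least closed upper set containing it. Write $a\preccurlyeq b$ if $b-a\in\overline{E^+}$. When $E$ is Archimedean this is just $a\le b$. Put
\[ A^u:=\{c\in E\mid A\le c\},\quad B^l:=\{c\in E\mid c\le B\},\quad A^\flat:=\{b\in E\mid b\preccurlyeq d\text{ for all }d\in A^u\}. \]
An element between $A$ and $B$ exists precisely when $0\in A^u-B^l$. If $A$ has a join in $E$, then $0\in A^u-A^\flat$. We weaken both conditions by passing to the closure.

\begin{definition}
The space $E$ has \emph{approximate interpolation} if $0\in\overline{A^u-B^l}$ whenever $A\le B$. It has \emph{approximate joins} if $0\in\overline{A^u-A^\flat}$ for all $A$.
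\end{definition}

\subsection{Statement of the theorem}

For a homogeneous valuation $\mu$ and $e,f\in E^+$ put
\[ I_\mu(e-f):=\mu_e(1)-\mu_f(1). \]
Lemma~\ref{lem:additive} will show that this is a well-defined integral. The formula is geometric, so it defines a map $\beta:\VAL(E)\to\INT(E)$.

\begin{theorem}[Representation theorem]\label{thm:main}
Let $E$ be a directed ordered vector space.
\begin{enumerate}
\item The map $\beta:\VAL(E)\to\INT(E)$ is a stable surjection.
\item It is a monomorphism if and only if $E$ has approximate interpolation.
\item It is a homeomorphism if and only if $E$ has approximate joins.
\end{enumerate}
In particular, $\beta$ is a homeomorphism for every Riesz space $E$. In terms of the lattice operations of $E$, its inverse is then given by $\mu_e(D(a))=\sup_n I(e\wedge na^+)$.
\end{theorem}

\begin{corollary}\label{cor:unit}
Suppose that $E$ has a strong unit $1$. Then $\mu\mapsto\mu_1$ identifies $\VAL(E)$ with the locale of continuous valuations on $\Max(E)$ whose total mass is Dedekind. Moreover:
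\begin{enumerate}
\item $\beta$ is a monomorphism if and only if for all $A\le B$ and $\varepsilon>0$ there is $c$ with $A\le c\le B+\varepsilon$;
\item $\beta$ is a homeomorphism if and only if for all $A$ and $\varepsilon>0$ there is $c\ge A$ such that $c\le d+\varepsilon$ for every $d\ge A$.
\end{enumerate}
\end{corollary}

For a Riesz space with a strong unit, restricting $\beta$ to total mass $1$ gives the theorem of~\cite{CS}. The rational polynomials, ordered pointwise on $[0,1]$, have approximate joins by the Weierstrass theorem, although they do not form a lattice.

In part 1 of the theorem, `stable surjection' cannot be replaced by `regular epimorphism'. To see this, let $E$ consist of the rational sequences $(a_n)_{n\ge0}$ which are eventually equal to $(a_0+a_1)/2$, ordered pointwise. This space has interpolation: take the pointwise maximum of $A$ on a long initial segment, and continue with the prescribed value. Now let $A=\{\pm(1,-1,0,0,\dots)\}$. Every $c\ge A$ has $c_n\ge1$ for large $n$. But for $n\ge2$, the sequence which is $0$ at $n$ and $1$ elsewhere is also above $A$. So $E$ does not have approximate joins. Here $\beta$ is a monomorphism which is not invertible, hence not a regular epimorphism.

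Nor can the surjection be made a surjection on ordinary points without choice.

\begin{corollary}\label{cor:choice}
Over ZF, the axiom of choice is equivalent to the statement that $\beta$ is surjective on ordinary points for every directed $E$.
\end{corollary}

\section{Proof of the representation theorem}\label{sec:proof}

\subsection{Averaging}

In Sections 4.1--4.3 all valuations on $\Max(E)$ are continuous, and we allow families $(\mu_e)$ indexed by elements of $L^+$. For $e,f\in L^+$ and $r<s$ we write
\[ (r<f/e<s):=D(f-re)\wedge D(se-f). \]
This open lies below $D(e)$, on which $f/e$ is a non-negative real function.

We want to compare two valuations by comparing them where $f/e$ is almost constant. A partition into open intervals misses the end points. Instead we cover every value almost the same large number of times.

\begin{lemma}\label{lem:average}
Let $\mu,\nu$ be valuations, $x\le D(e)$ and $\eta>0$. Suppose that $\mu(y)\le\nu(y)$ whenever $y\le x\wedge(r<f/e<r+\eta)$ for some $r$. Then $\mu(x)\le\nu(x)$.
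\end{lemma}

\begin{proof}
By continuity we may assume that $x\le D(me-f)$ for some integer $m>0$. Fix $n\ge1$ and put $\delta:=\eta/n$. For integers $i<j$ and $k\ge1$ put
\[ y_{i,j}:=x\wedge(i\delta<f/e<j\delta),\qquad \Sigma_k(\mu):=\sum_i\mu(y_{i,i+k}). \]
The sum is finite, since the terms with $i+k\le0$ or $i\delta\ge m$ vanish.

If $k\ge2$ and $p<i$, then $y_{p,i+k-1}$ and $y_{i,i+k}$ have join $y_{p,i+k}$ and meet $y_{i,i+k-1}$. By modularity and induction on $j\ge p$,
\[ \sum_{i=p}^{j}\mu(y_{i,i+k})=\mu(y_{p,j+k})+\sum_{i=p+1}^{j}\mu(y_{i,i+k-1}). \]
For small $p$ and large $j$ this reads $\Sigma_k(\mu)=\mu(x)+\Sigma_{k-1}(\mu)$. The opens $y_{i,i+1}$ are disjoint, so $0\le\Sigma_1(\mu)\le\mu(x)$. The same holds for $\nu$. Therefore
\[ (n-1)\mu(x)\le\Sigma_n(\mu)\le\Sigma_n(\nu)\le n\nu(x), \]
and $n$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:additive}
If $\mu_f$, $\mu_g$ and $\mu_{f+g}$ satisfy V1 and V2, then $\mu_{f+g}=\mu_f+\mu_g$.
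\end{lemma}

\begin{proof}
Put $e:=f+g$. All three valuations are carried by $D(e)$. Let $0<\eta<1$ and
\[ y\le(r<f/e<r+\eta)=(1-r-\eta<g/e<1-r). \]
If $r+\eta\le0$ or $r\ge1$, then $y=0$. Otherwise V2 gives
\[ r^+\mu_e(y)\le\mu_f(y)\le(r+\eta)\mu_e(y),\qquad (1-r-\eta)^+\mu_e(y)\le\mu_g(y)\le(1-r)\mu_e(y). \]
In either case $(1-\eta)\mu_e(y)\le\mu_f(y)+\mu_g(y)\le(1+\eta)\mu_e(y)$. By Lemma~\ref{lem:average} these two inequalities hold for all $y\le D(e)$. Now let $\eta$ tend to $0$.
\end{proof}

\subsection{Change of unit}

Say that $e\in L^+$ \emph{dominates} $f\in L^+$ if $f\le ne$ for some $n\ge1$. In that case, for a valuation $\mu$ carried by $D(e)$, put
\[ \big((f/e)\mu\big)(x):=\sup_{\delta>0}\ \delta\sum_{k\ge1}\mu(x\wedge D(f-k\delta e)). \]
The expression under the supremum does not decrease when $\delta$ is divided by a positive integer. So the supremum is directed, and $(f/e)\mu$ is a continuous valuation.

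\begin{lemma}\label{lem:density}
The valuations $(f/e)\mu$, indexed by the $f$ dominated by $e$, satisfy V1 and V2, and $(e/e)\mu=\mu$. Conversely, if $e$ dominates $f$ and $\mu_e,\mu_f$ satisfy V1 and V2, then $\mu_f=(f/e)\mu_e$.
\end{lemma}

\begin{proof}
V1 holds because $D(f-k\delta e)\le D(f)$. If $x\le D(g-rf)$ with $r>0$, then $x\wedge D(f-k\delta e)\le D(g-kr\delta e)$ by~\eqref{eq:add}. Comparing the sum for $f$ and $\delta$ with the sum for $g$ and $r\delta$ gives V2. The open $D(e-k\delta e)$ is $D(e)$ if $k\delta<1$ and $0$ otherwise, so $(e/e)\mu=\mu$.

For the converse it suffices to show that $\nu\le\nu'$ for any two candidates $\nu,\nu'$ for $\mu_f$. Both are carried by $D(f)=\bigvee_{s>0}D(f-se)$, so we need only consider opens $x\le D(f-se)$ with $s>0$. These lie below $D(e)$. Let $y\le x\wedge(r<f/e<r+\eta)$ and put $q:=\max(r,s)$. By V2,
\[ \nu(y)\le(q+\eta)\mu_e(y)\le(1+\eta/s)\,q\mu_e(y)\le(1+\eta/s)\nu'(y). \]
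Lemma~\ref{lem:average} gives $\nu(x)\le(1+\eta/s)\nu'(x)$ for all $\eta>0$.
\end{proof}

\begin{proposition}\label{prop:cofinal}
Let $G\subseteq L^+$ be such that each element of $L^+$ is dominated by an element of $G$. Every family $(\mu_e)_{e\in G}$ which satisfies V1--V3 extends uniquely to such a family indexed by $L^+$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:density} we must put $\mu_f:=(f/e)\mu_e$, where $e\in G$ dominates $f$. Suppose that $e'\in G$ dominates $e$, and put $\nu_g:=(g/e')\mu_{e'}$. The same lemma gives first $\nu_e=\mu_e$ and then $\nu_f=(f/e)\mu_e$. Any two elements of $L^+$ are dominated by a single element of $G$. Hence $\mu_f$ does not depend on $e$, and the extended family satisfies V1 and V2. If $f\le ne$ with $e\in G$, then $\mu_f(1)+\mu_{ne-f}(1)=n\mu_e(1)$ by Lemma~\ref{lem:additive}. So V3 follows from Lemma~\ref{lem:sum}.
\end{proof}

Take $G=E^+$. Every homogeneous valuation $\mu$ then extends to a family indexed by $L^+$. By Lemma~\ref{lem:additive}, there is a unique integral $J_\mu$ on $L$ with $J_\mu(f)=\mu_f(1)$ for $f\ge0$. Its restriction to $E$ is $I_\mu$.

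\subsection{Boundary integrals}

\begin{definition}
An integral $J$ on $L$ is a \emph{boundary integral} if for all $A$ and $\varepsilon>0$ there is $C\le A$ with $J(\bigwedge A-\bigvee C)<\varepsilon$.
\end{definition}

Changing signs, this says that for all $A$ and $\varepsilon>0$ there is $B\ge A$ with $J(\bigwedge B-\bigvee A)<\varepsilon$. The condition is geometric, so the boundary integrals form a sublocale of $\INT(L)$.

\begin{theorem}\label{thm:boundary}
The assignment $\mu\mapsto J_\mu$ is a homeomorphism from $\VAL(E)$ to the locale of boundary integrals. Its inverse is given by
\begin{equation}\label{eq:inverse}
 \mu_e(D(u))=\sup_{n\ge1}J(e\wedge nu)\qquad(e,u\in L^+).
\end{equation}
\end{theorem}

\begin{proof}
\emph{$J_\mu$ is a boundary integral.} Fix $A$ and $c\le A$, and put $e:=\bigwedge A-c$. For $C\le A$ with $c\in C$, put $f_C:=\bigvee C-c\in L^+$. Let $0<r<1$. At a pure $\sigma$ we have $\sigma(e)=\sup_C\sigma(f_C)$. Hence $D(e)$ is below the directed join of the opens $D(f_C-re)$. By V1 and V2,
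\[ rJ_\mu(e)\le\sup_C r\mu_e(D(f_C-re))\le\sup_C J_\mu(f_C). \]
Since $r<1$ is arbitrary, $J_\mu(e-f_C)$ can be made arbitrarily small.

\emph{Formula~\eqref{eq:inverse} holds for $J=J_\mu$.} By Lemma~\ref{lem:additive},
\[ \mu_e=\mu_{e\wedge nu}+\mu_{(e-nu)^+}. \]
The first summand is carried by $D(u)$, and the second vanishes on $D(nu-e)$. Therefore
\[ \mu_e(D(nu-e))\le J_\mu(e\wedge nu)\le\mu_e(D(u)). \]
The opens $D(nu-e)$ increase to $D(u)$, which proves the formula. In particular $J_\mu$ determines $\mu$.

\emph{Every boundary integral $J$ arises in this way.} Put $m_e(u):=\sup_nJ(e\wedge nu)$. The map $u\mapsto e\wedge nu$ preserves $0,\wedge,\vee$, and $u+v=(u\vee v)+(u\wedge v)$ in $L$. So $m_e$ is a valuation on the lattice $L^+$.

We check~\eqref{eq:cover} for the covers of Lemma~\ref{lem:present}. For C1 it follows from $m_e(2w)=m_e(w)$. For a cover $u\lhd U$ of type C2 or C3, every $v\in U$ satisfies $v\le u$, and so
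\[ e\wedge n((u\wedge g)\vee h)\le\big(e\wedge n((v\wedge g)\vee h)\big)+n(u-v)\qquad(g,h\in L^+). \]
Thus it is enough that $J(u-v)$ can be made arbitrarily small. For C2 this follows from $u-(u-sw)^+\le sw$. For C3 it follows from $(\bigwedge A)^+-(\bigvee C)^+\le\bigwedge A-\bigvee C$ and the boundary condition. By Lemma~\ref{lem:extend}, $m_e$ extends to a continuous valuation $\mu_e$ on $\Max(E)$.

Since $e\wedge n(u\wedge e)=e\wedge nu$, V1 holds. Since $\mu_e(1)=J(e)$, V3 holds. For V2 it suffices to treat the opens $D(u)$ with $0\le u\le(f-re)^+$. Such a $u$ is disjoint from $(f-re)^-$. For $k\ge rn$ we get
\[ r(e\wedge nu)\le\big(f+(f-re)^-\big)\wedge ku\le f\wedge ku, \]
and so $rm_e(u)\le m_f(u)$. Hence $\mu$ is a homogeneous valuation and $J_\mu=J$.

Formula~\eqref{eq:inverse} is geometric, so it defines a map of locales. We have shown that this map is bijective on points.
\end{proof}

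The fibre of $\beta$ over $I$ is therefore the locale of boundary integrals which extend $I$.

\subsection{Generic maximal sets}

Classically, a boundary integral is found by Zorn's lemma. We use instead the locale of all maximal objects. The next lemma is a conservation result of the kind studied by Schuster and Wessel~\cite{SW}.

Let $T$ be a set in which certain finite lists are called \emph{absurd}. Assume that a list is absurd if it contains all members of an absurd list. Let $Y$ be the locale generated by symbols $M(t)$, for $t\in T$, subject to
\[ M(\Gamma)=0\ \text{ if $\Gamma$ is absurd},\qquad 1=M(t)\vee\bigvee\{M(\Gamma)\mid \Gamma,t\text{ is absurd}\}. \]
Here $M(\Gamma)$ is the meet of the $M(t)$ with $t$ in $\Gamma$. A point of $Y$ is a set $M\subseteq T$ which contains no absurd list, and such that every $t$ either belongs to $M$ or makes some list from $M$ absurd.

\begin{lemma}\label{lem:maximal}
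Let $P$ be a proposition. If $M(\Gamma)\le P$ in $Y$, then $\Gamma$ is absurd or $P$ is true.
\end{lemma}

\begin{proof}
By the coverage theorem, an open of $Y$ is a set $O$ of lists which is closed under enlargement, contains the absurd lists, and obeys the following rule for all $\Delta$ and $t$. If $O$ contains $\Delta,t$, and contains $\Delta,\Theta$ whenever $\Theta,t$ is absurd, then $O$ contains $\Delta$.

The set $O:=\{\Delta\mid\Delta\text{ is absurd, or }P\}$ obeys this rule. Indeed, if it contains $\Delta,t$, then either $P$ holds and there is nothing to prove, or $\Delta,t$ is absurd and we may take $\Theta=\Delta$. So $O$ is an open, and $P\le O$. Hence $M(\Gamma)\le P$ implies $\Gamma\in O$.
\end{proof}

We deduce a Hahn--Banach theorem with a maximality clause. Let $\iota:E_0\to V$ be a positive linear map between preordered vector spaces, such that every element of $V$ is below some $\iota c$. Let $S\subseteq V$ contain $\iota(E_0)$ and be closed under sums and positive multiples. For an integral $I$ on $E_0$, define the upper real
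\[ \widehat I(g):=\inf\{I(c)\mid g\le\iota c\}, \]
which may be $-\infty$.

\begin{proposition}\label{prop:HB}
There are a locale $Y$ and, over $Y$, an additive monotone map $J:S\to\R$ with $J\iota=I$, which have the following properties.
\begin{enumerate}
\item Over $Y$: if $J(g)<r$, then there is $h\in S$ with $g+h\le0$ and $-r<J(h)$.
\item Let $g\in S$, a rational $r$ and a proposition $P$ be given in the base. If `$J(g)<r$ or $P$' holds over $Y$, then $\widehat I(g)<r$ or $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T:=S\times\Q$. The pair $(g,r)$ stands for the demand $J(g)\ge r$. Call a list of pairs $(g_i,r_i)$ absurd if there are $\lambda_i\ge0$ and $c\in E_0$ with
\[ \sum\lambda_ig_i\le\iota c\qquad\text{and}\qquad I(c)<\sum\lambda_ir_i. \]
Let $Y$ be the associated locale. We reason over $Y$, with its generic point $M$.

Let $K\subseteq S\times\Q$ consist of the pairs $(\sum\lambda_ig_i-\iota c,\ q)$ with $(g_i,r_i)\in M$, $\lambda_i\ge0$, $c\in E_0$ and $q<\sum\lambda_ir_i-I(c)$. The set $K$ is closed under addition, and:
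\begin{itemize}
\item[(a)] if $(h,q)\in K$ and $h\le0$, then $q<0$;
\item[(b)] for all $(g,r)$, either $(g,q)\in K$ for all $q<r$, or $(h,-r)\in K$ for some $h$ with $g+h\le0$.
\end{itemize}
Statement (a) holds because $M$ contains no absurd list. In (b), the first alternative holds if $(g,r)\in M$. Otherwise $(g,r)$ makes a list from $M$ absurd. Its coefficient cannot be $0$, so we may scale it to $1$, and this gives the second alternative.

Define
\[ J(g):=\big(\{q\mid(g,q)\in K\},\ \{r\mid (h,-r)\in K\text{ for some }h\text{ with }g+h\le0\}\big). \]
These are an open lower cut and an open upper cut. They are disjoint by (a) and located by (b). The cuts of $J(\iota c)$ contain those of $I(c)$, so $J(\iota c)=I(c)$. If $g\le g'$, then the upper cut of $J(g')$ is contained in that of $J(g)$. Each $g$ lies between two elements of $\iota(E_0)$, so its upper cut is inhabited and bounded below. By locatedness its lower cut is inhabited too. Thus $J$ is a monotone map to the Dedekind reals. Since $K$ is closed under addition, the cuts of $J(g)+J(g')$ are contained in those of $J(g+g')$. So $J$ is additive.

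Property 1 is the definition of the upper cut. For property 2, note that $(g,r)\in M$ implies $J(g)\ge r$. So the hypothesis gives $M(g,r)\le P$. By Lemma~\ref{lem:maximal}, either $P$ holds, or $\lambda g\le\iota c$ and $I(c)<\lambda r$ for some $\lambda\ge0$ and some $c$. If $\lambda>0$, then $\widehat I(g)<r$. If $\lambda=0$, choose $d$ with $g\le\iota d$. Then $g\le\iota(d+nc)$ for all $n$, and $I(d+nc)<r$ for large $n$.
\end{proof}

\subsection{Surjectivity}\label{sec:surj}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $I$ be an integral on $E$. Apply Proposition~\ref{prop:HB} to the inclusion $E\subseteq L$, with $S$ the set of all elements $\bigvee A$. Since $E$ carries the induced order, $\widehat I(0)<0$ is false. Property 2, with $g=0$ and $r=0$, now shows that $Y$ is conservative.

Since $L=S-S$, the map $J$ extends over $Y$ to an integral on $L$. Let $q<J(\bigwedge A)$. Property 1, applied to $g=-\bigwedge A$ and $r=-q$, gives $C$ with $\bigvee C\le\bigwedge A$ and $q<J(\bigvee C)$. So $J$ is a boundary integral which extends $I$. By Theorem~\ref{thm:boundary}, $I$ has a preimage under $\beta$ over $Y$.
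\end{proof}

\subsection{Generic neighbourhoods}

Next we relate the closure $\overline W$ to integrals. A \emph{neighbourhood} is a directed lower set $N\subseteq E$ which contains a positive multiple of every element of $E$. It is convex and contains $0$. Its \emph{cap} is the locale of integrals with $I\le1$ on $N$.

The cap is compact. Indeed, $N\cap(-N)$ spans $E$. So the cap is the closed sublocale of the product of copies of $[-1,1]$, with coordinates $t_a$ for $a\in N\cap(-N)$, on which $\sum q_it_{a_i}\le1$ whenever $\sum q_ia_i\in N$. Products of compact locales are compact constructively~\cite{VickersTychonoff}.

\begin{lemma}\label{lem:meet}
Let $N$ be a neighbourhood and let $W\subseteq E$ be convex. Suppose that every $I$ in the cap of $N$ satisfies $I(w)<1$ for some $w\in W$. Then $W$ and $N$ have a common element.
\end{lemma}

\begin{proof}
Preorder $V:=E\times\Q$ by the cone generated by the $(-a,1)$ with $a\in N$ and the $(w,-1)$ with $w\in W$. Let $\iota:\Q\to V$ send $q$ to $(0,q)$. It is positive since $0\in N$. If $sa\in N$ with $s>0$, then $(a,q)\le\iota(q+1/s)$. So Proposition~\ref{prop:HB} applies with $S=V$, to the inclusion $I_0:\Q\to\R$.

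Over $Y$, the linear map $a\mapsto J(a,0)$ is $\le1$ on $N$ and $\ge1$ on $W$. It is positive because $-E^+\subseteq N$. This contradicts the hypothesis, so falsity holds over $Y$. Property 2, with $g=0$, $r=0$ and $P$ false, gives $\widehat{I_0}(0)<0$. This means that there are $a_i\in N$, $w_j\in W$ and non-negative rationals $\lambda_i,\kappa_j$ with
\[ \sum\kappa_jw_j=\sum\lambda_ia_i\qquad\text{and}\qquad\sum\lambda_i<\sum\kappa_j. \]
Dividing by $\sum\kappa_j$ gives a common element.
\end{proof}

Let $\mathcal N$ be the locale of directed lower sets $N\subseteq E$ which satisfy
\[ [a\in N]\le\bigvee_{s>0}[a+se\in N]\qquad(a\in E,\ e\ge0). \]
These covers are stable when $a$ is replaced by a larger element. By the coverage theorem, the opens of $\mathcal N$ are the closed upper sets of $E$. So the opens $[a\in N]$ form a basis, and for every upper set $W$,
\begin{equation}\label{eq:generic}
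 [a\in N]\le\bigvee_{w\in W}[w\in N]\quad\text{if and only if}\quad a\in\overline W.
\end{equation}
In particular, $[a\in N]\le[b\in N]$ if and only if $b\preccurlyeq a$. Over the open $[0\in N]$, the generic point $N$ is a neighbourhood. We call it the \emph{generic neighbourhood}.

\begin{lemma}\label{lem:closure}
Let $W\subseteq E$ be an upper set.
\begin{enumerate}
\item If $a\in\overline W$, then for every integral $I$ and $\varepsilon>0$ there is $p\in E^+$ with $I(p)<\varepsilon$ and $a+p\in W$.
\item If $W$ is convex and every integral satisfies $I(w)<1$ for some $w\in W$, then $0\in\overline W$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The elements $a$ which satisfy the conclusion form an upper set containing $W$. To see that this set is closed, suppose that it contains $a+se$ for all $s>0$. Given $I$ and $\varepsilon$, take $s$ with $sI(e)<\varepsilon/2$, and then $p$ for $a+se$ and $\varepsilon/2$. The element $se+p$ serves for $a$ and $\varepsilon$.

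2. Lemma~\ref{lem:meet}, applied to the generic neighbourhood, gives $[0\in N]\le\bigvee_{w\in W}[w\in N]$. Now use~\eqref{eq:generic}.
\end{proof}

\subsection{Uniqueness}

For an integral $I$ on $E$, define the upper real $I^*(A):=\inf I(A^u)$ and the lower real $I_*(B):=\sup I(B^l)$. Call $I$ \emph{simplicial} if for all $A\le B$ and $\varepsilon>0$ there is $w\in A^u-B^l$ with $I(w)<\varepsilon$.

\begin{lemma}\label{lem:envelope}
If $I$ is simplicial and $J$ is a boundary integral extending $I$, then $J(\bigvee A)=I^*(A)$ for all $A$.
\end{lemma}

\begin{proof}
Clearly $J(\bigvee A)\le I^*(A)$. Given $\varepsilon>0$, choose $B\ge A$ with $J(\bigwedge B)<J(\bigvee A)+\varepsilon$. Then choose $c\ge A$ and $b\le B$ with $I(c-b)<\varepsilon$. We get $I(c)<J(\bigwedge B)+\varepsilon<J(\bigvee A)+2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
The sets $A^u-B^l$ are convex upper sets. By Lemma~\ref{lem:closure}, $E$ has approximate interpolation if and only if every integral is simplicial. In that case Lemma~\ref{lem:envelope} and Theorem~\ref{thm:boundary} show that $\beta$ is injective on points.

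Conversely, let $\beta$ be a monomorphism, let $I$ be an integral and let $A\le B$. Put $g:=\bigvee A$ and $h:=-\bigwedge B$, so that $g,h\in S$ and $g+h\le0$. Section~\ref{sec:surj} gives a boundary extension $J$ of $I$ over a locale $Y$. Repeating that construction in the topos of sheaves on $Y$ gives a second boundary extension $J'$, over a locale $Y'$. Since $\beta$ is a monomorphism, $J=J'$ over $Y'$.

Let $s<r$. Over $Y'$ we have $J(g)<r$ or $s<J(g)$, and hence
\[ J(g)<r\quad\text{or}\quad J'(h)<-s. \]
Apply property 2 of Proposition~\ref{prop:HB} to $J'$, with $J(g)<r$ as the proposition. It shows that, over $Y$, either $J(g)<r$ or $s<I_*(B)$. Apply the same property to $J$, with $s<I_*(B)$ as the proposition. We obtain
\[ s<I_*(B)\quad\text{or}\quad I^*(A)<r. \]
Use this for $(s,r)=(k\varepsilon,(k+1)\varepsilon)$, where $k$ is an integer. The first alternative holds for all sufficiently small $k$, and the second for all sufficiently large $k$. A finite search gives a $k$ such that the first holds at $k$ and the second at $k+1$. So there are $b\le B$ and $c\ge A$ with $k\varepsilon<I(b)$ and $I(c)<(k+2)\varepsilon$. Then $I(c-b)<2\varepsilon$, and $I$ is simplicial.
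\end{proof}

\subsection{Homeomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Suppose that $E$ has approximate joins, and let $I$ be an integral. Given $A$ and $\varepsilon>0$, Lemma~\ref{lem:closure} provides $c\in A^u$ and $b\in A^\flat$ with $I(c-b)<\varepsilon$. For each $d\in A^u$ we have $d-b\in\overline{E^+}$. So the same lemma provides $p_d\ge0$ with $b\le d+p_d$ and $I(p_d)$ as small as we like. This has two consequences.

First, $I(c)-\varepsilon<I(b)\le I(d)$ for all $d\in A^u$. As $\varepsilon$ is arbitrary, $I^*(A)$ is Dedekind. Second, if $A\le B$, then $b-\sum_{d\in B}p_d$ lies in $B^l$, and we can arrange that its integral exceeds $I(c)-2\varepsilon$. So $I$ is simplicial, and has at most one boundary extension.

To find one, put
\[ J_I\Big(\bigvee A-\bigvee B\Big):=I^*(A)-I^*(B). \]
Over the conservative locale $Y$ of Section~\ref{sec:surj}, these Dedekind reals are the values of the boundary integral $J$, by Lemma~\ref{lem:envelope}. The assertion that $J_I$ is a well-defined boundary integral extending $I$ consists of implications between geometric formulas. They hold over $Y$, so they are true. Thus $\beta$ is bijective on points.

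Conversely, suppose that $\beta$ is a homeomorphism, and fix $A$. By part 2 every integral is simplicial. By Lemma~\ref{lem:envelope}, $I\mapsto I^*(A)$ is a continuous map from $\INT(E)$ to the Dedekind reals.

Let $N$ be the generic neighbourhood. Its cap is compact, and is covered by the opens $[I(d)<I^*(A)+\frac12]$ with $d\in A^u$. So it is covered by those with $d$ in some inhabited finite set $B\subseteq A^u$. Every integral is simplicial, so Lemma~\ref{lem:meet} applies to $W=2(A^u-B^l)$. It gives $c\in A^u$ and $b\in B^l$ with $2(c-b)\in N$. For every $I$ in the cap and every $d\in A^u$,
\[ I(c)\le I(b)+\tfrac12<I^*(A)+1\le I(d)+1. \]
Lemma~\ref{lem:meet}, now with $W=\{c-d\}$, gives $c-d\in N$.

We have proved, over $[0\in N]$, that there is $c\in A^u$ with $c-d\in N$ for all $d\in A^u$. Hence $[0\in N]$ is covered by basic opens $[a\in N]$, for each of which there is a single $c\in A^u$ such that
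\[ [a\in N]\le[c-d\in N]\qquad\text{for all }d\in A^u. \]
This says that $c-a\preccurlyeq d$ for all $d\in A^u$. So $a=c-(c-a)$ lies in $A^u-A^\flat$. By~\eqref{eq:generic}, $0\in\overline{A^u-A^\flat}$.

Finally, let $E$ be a Riesz space. It has joins, so it has approximate joins. Let $\pi:L\to E$ be the Riesz morphism which extends the identity. Then $I\pi$ is a boundary integral extending $I$, as one sees by taking $C=\{\pi(\bigwedge A)\}$. The formula for the inverse of $\beta$ is now~\eqref{eq:inverse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
For a family indexed by $\{1\}$, the conditions V1 and V2 are automatic. So the first assertion follows from Proposition~\ref{prop:cofinal}, used for $G=\{1\}$ and for $G=E^+$.

For an upper set $W$, consider $\{a\mid a+\varepsilon\in W\text{ for all }\varepsilon>0\}$. This is an upper set between $W$ and $\overline W$, and it is closed because $1$ is a strong unit. Hence it equals $\overline W$. With this description, approximate interpolation and approximate joins become the two stated conditions.
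\end{proof}

\subsection{Points and the axiom of choice}\label{sec:points}

In this subsection we argue classically, and points are ordinary points.

\begin{proof}[Proof of Corollary~\ref{cor:choice}]
Assume the axiom of choice. In Section~\ref{sec:surj} the empty list is not absurd, so Zorn's lemma gives a maximal subset of $T$ which contains no absurd list. It is a point of $Y$, and it yields a preimage of $I$.

For the converse we adapt an idea of Bell and Fremlin~\cite{BF}. Let $(X_i)$ be a family of disjoint non-empty sets. Let $E$ consist of the formal sums $t+a$, where $t\in\Q$ and $a$ is a finitely supported rational function on $\bigcup X_i$. Write $a_i$ for the part of $a$ on $X_i$, and declare
\[ t+a\ge0\quad\text{if}\quad t\ge\sum_i\|a_i\|_\infty. \]
Then $1$ is a strong unit and $I(t+a):=t$ is an integral. By assumption it has a boundary extension $J$. Put $m(\xi):=J(|\chi_\xi|)$, where $\chi_\xi$ is the indicator function of $\{\xi\}$ and the absolute value is taken in $L$. For distinct $\xi_1,\dots,\xi_k\in X_i$, the element $\sum|\chi_{\xi_j}|$ is the join of the elements $\sum\pm\chi_{\xi_j}$, which are all $\le1$. So $m$ has sum at most $1$ on each $X_i$.

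Suppose that $m$ vanishes on $X_i$, and take $\xi\in X_i$. The boundary condition gives $B\ge\{\chi_\xi,-\chi_\xi\}$ with $J(\bigwedge B)<1$. For $t+a\in B$ we have
\[ t\ge\sum_{j\ne i}\|a_j\|_\infty+\max_\pm\|a_i\pm\chi_\xi\|_\infty\ge\sum_{j\ne i}\|a_j\|_\infty+1, \]
and so $t+a\ge1+a_i\ge1-|a_i|$. Hence $\bigwedge B\ge1-\sum_{t+a\in B}|a_i|$. But $J(|a_i|)=0$, since $m$ vanishes on $X_i$. So $J(\bigwedge B)\ge1$, a contradiction.

It follows that, in each $X_i$, the elements at which $m$ is largest form a finite non-empty set. This proves the axiom of multiple choice, which in ZF implies the axiom of choice~\cite[Thm.~9.1]{Jech}.
\end{proof}

\begin{corollary}\label{cor:cone}
Assume the axiom of choice. Let $K$ be a weakly complete convex cone in a Hausdorff locally convex space, with $K\cap(-K)=\{0\}$. Let $E$ be the space of restrictions to $K$ of the continuous linear functionals, ordered pointwise. Then $E$ is directed, and the points of $\Max(E)$ are the extreme rays of $K$. For every $k\in K$ there is a homogeneous valuation $\mu$ on $\Max(E)$ with $a(k)=I_\mu(a)$ for all $a\in E$.
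\end{corollary}

\begin{proof}
By weak completeness and the bipolar theorem, $K$ is the cone of all positive $\R$-linear functionals on $E$. A functional which vanishes on $E^+$ lies in $K\cap(-K)$, so $E$ is directed. Every integral is $\R$-linear, because $t\mapsto I(te)$ is additive and monotone for $e\ge0$. So $K$ is the cone of integrals, and Corollary~\ref{cor:choice} gives $\mu$.

It remains to recall the classical fact that an integral $\sigma$ with $\sigma(e)=1$ is pure if and only if it spans an extreme ray. Let $\sigma$ be pure and $0\le\tau\le\sigma$. If $\sigma(a)\ge0$ and $\varepsilon>0$, there is $c\le a,0$ with $\sigma(c)>-\varepsilon$. Then $\tau(a)\ge\tau(c)\ge\sigma(c)>-\varepsilon$. So $\sigma(a)\ge0$ implies $\tau(a)\ge0$. Applying this to the elements $a-re$ and $se-a$ gives $\tau=\tau(e)\sigma$.

Conversely, the function $\phi(a,b):=\sup\{\sigma(c)\mid c\le a,b\}$ is finite and superlinear on $E\times E$. By the Hahn--Banach theorem it has a linear majorant $(a,b)\mapsto\tau_1(a)+\tau_2(b)$ which agrees with it at a given pair. The $\tau_i$ are positive and have sum $\sigma$. If $\sigma$ is extreme, they are multiples of $\sigma$, so $\phi(a,b)\ge\min(\sigma(a),\sigma(b))$ at that pair. Thus $\sigma$ satisfies S6.
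\end{proof}

\section{Related work}

Theorem~\ref{thm:main} extends the main result of Coquand and Spitters~\cite{CS}, and for $e=1$ formula~\eqref{eq:inverse} is theirs. Lemmas~\ref{lem:sum} and~\ref{lem:average} take the place of their $\Delta$-functions. Vickers~\cite{VickersIntegrals,VickersMonad} constructs the locale of valuations on an arbitrary locale and proves a Riesz theorem for it. There the locale is given in advance, and the functionals are Scott continuous maps with lower real values. The valuation $(f/e)\mu$ is an instance of his lower integral.

Spectra of lattice-ordered groups without a strong unit were studied as locales by Madden~\cite{Madden}. Isaev~\cite{Isaev} has recently developed choice-free integration on Riesz spaces with a truncation. He asks whether every complete regular integration space comes from its measure ring. Our valuations have lower real values on opens, so the present results do not answer that question. The localic Hahn--Banach theorem is due to Mulvey and Pelletier~\cite{MP}. Proposition~\ref{prop:HB} adds to it the maximality that Choquet theory requires.

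On the classical side, Kakutani's representation of abstract $L$-spaces~\cite{Kakutani} turns any one positive functional on a Riesz space into an integral, on a measure space which depends on the functional; see also~\cite{Kluvanek}. Here a single locale serves for all functionals, and the valuation is unique and depends continuously on the functional.

Integrals on $L$ are the formal counterpart of Choquet's conical measures. Choquet proved that every point of a weakly complete proper cone is the resultant of a maximal conical measure, and that uniqueness characterises the lattice cones~\cite[\S30]{Choquet}. He placed these measures on the set of extreme rays under further hypotheses, such as the existence of metrisable caps. Our boundary condition is modelled on Mokobodzki's criterion for maximality, and S6 on Herv\'e's description of extreme points. With a strong unit, parts 2 and 3 of Theorem~\ref{thm:main} are constructive counterparts of the theorems of Choquet--Meyer and Bauer, combined with the description of simplices by interpolation. All of these can be found in~\cite{Alfsen}. What we add to this theory is a locale that carries exactly the boundary integrals, a choice-free existence theorem, and the two criteria for spaces without a unit.

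\section{Conclusions}

The correspondence between integrals and valuations does not depend on compactness: it holds for all Riesz spaces, once valuations are allowed to transform with the choice of a local unit. The lattice structure is not needed for the existence of a representing valuation either. It is responsible for uniqueness and for continuous dependence, and approximate interpolation and approximate joins are exactly what these two properties require.

\end{document}
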